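\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\ph}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cx}{\le_{\rm cx}}
\newcommand{\zm}{z_{\rm max}}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}
\newcommand{\Law}{{\rm Law}}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\newtheorem{Ass}{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}

\title{Convex domination and asymptotic normality of some generalized Adaptive Multilevel Splitting algorithms}
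\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Br\'ehier, Gazeau, Gouden\`ege, Leli\`evre and Rousset proved that the Adaptive Multilevel Splitting estimator for Markov chains is unbiased. We show that this identity is the affine case of an inequality for all convex functions: for any importance function and any number of replicas, the estimator is dominated in the convex order by an independent sample with uniform Dirichlet weights. This gives non-asymptotic variance and tail bounds with optimal constants. The same method proves unbiasedness for algorithms which neither conserve mass nor stop after a bounded number of iterations. We also prove a central limit theorem for the discrete time algorithm, with ties between replicas and without regularity assumptions.
\end{abstract}

\section{Introduction}

Splitting methods are a standard tool for the simulation of rare events in molecular dynamics, reliability and particle transport. They are usually run with an importance function of unknown quality. This paper is about what can be guaranteed for every choice of this function.

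\subsection{Motivation and mathematical setting}

Let $X=(X_t)_{t\in\N}$ be a Markov chain, for example a discretized Langevin dynamics. Let $\tau_A$ and $\tau_B$ be its entrance times in two disjoint sets $A$ and $B$, and suppose that the chain is stopped at $\tau_A$. One wants to compute
\[
p=\P(\tau_B<\tau_A),\qquad\text{or more generally}\qquad \pi(\ph)=\E(\ph(X)),
\]
where $\pi$ is the law of the path. The crude Monte Carlo estimator based on $N$ paths has variance $p(1-p)/N$, and is of no use when $Np$ is small.

\subsection{The adaptive multilevel splitting algorithm}

The Adaptive Multilevel Splitting (AMS) algorithm of C\'erou and Guyader~\cite{CG07} ranks $N$ replicas of the path by the largest value that a reaction coordinate $\xi$ takes along them. At each iteration, at least $k$ replicas of lowest rank are replaced by partially resampled copies of the others. The output is a weighted empirical measure $\hat\pi$.

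Br\'ehier, Gazeau, Gouden\`ege, Leli\`evre and Rousset~\cite{BGGLR} gave the appropriate form of the algorithm in discrete time, where several replicas may have the same maximum level. They included it in a Generalized Adaptive Multilevel Splitting (GAMS) framework. Their main result \cite[Theorem~4.1]{BGGLR} is that $\E(\hat\pi(\ph))=\pi(\ph)$ for bounded $\ph$. It requires the number of iterations to be almost surely finite and, in addition, either that this number is bounded or that the weights always sum to one.

This result concerns the mean only. The experiments of~\cite{BGGLR} show that, for a poor reaction coordinate, the mean is carried by a few very large realizations. This causes the ``apparent bias'' described in~\cite{GHSZ}. It is therefore natural to ask how spread out the law of $\hat\pi(\ph)$ can be.

\subsection{Main results and outline}

We prove the following.
\begin{itemize}
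\item For any Markov chain, any $\xi$, $N$ and $k$, any $\pi$-integrable $\ph$ with values in $\R^d$ and any convex function $F$, the AMS estimator satisfies
\begin{equation}\label{eq:intro}
\E\,F\bigl(\hat\pi(\ph)\bigr)\le \E\,F\Bigl(\sum_{n=1}^N D_n\,\ph(X^{(n)})\Bigr).
\end{equation}
Here the $X^{(n)}$ are independent with law $\pi$, and $D$ is an independent uniform point of the simplex (Theorem~\ref{th:main}). Affine functions $F$ give back unbiasedness, and no termination assumption is needed. Other choices of $F$ give, for the estimator $\hat p$ of $p$,
\begin{equation}\label{eq:intro2}
\Var(\hat p)\le\frac{2p(1-p)}{N+1},\qquad
\P\bigl(|\sqrt{\hat p}-\sqrt p|\ge t\bigr)\le 2e^{-Nt^2}.
\end{equation}
A single family of examples attains~\eqref{eq:intro} asymptotically for all convex functions of polynomial growth (Proposition~\ref{pro:sharp}).

\item A similar inequality holds for GAMS algorithms with independent branching numbers which are less dispersed than geometric variables. These algorithms are therefore unbiased as soon as they terminate, although in general they satisfy neither of the two additional conditions of~\cite{BGGLR}.

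\item When $N\to\infty$ and $k/N\to0$, the AMS estimator satisfies a central limit theorem for any measurable $\xi$ and any $\ph\in L^2(\pi)$ (Theorem~\ref{th:clt}). We only assume that the last level is reached with positive probability, and that almost every path reaches either this level or $A$.
\end{itemize}

Let us compare these results with earlier work. Much is known in the idealized setting, where new replicas are drawn exactly from the conditional law: see \cite{GHM,BLR} for the variance, \cite{BGT} for asymptotic normality and \cite{Bre} for large deviations. The static setting with $k$ proportional to $N$ is analyzed in~\cite{CG16}.

For the actual algorithm on paths, the closest work is by C\'erou, Delyon, Guyader and Rousset~\cite{CDGR19}. They consider $k=1$, Feller diffusions satisfying non-degeneracy conditions, a continuous $\xi$ and a bounded continuous $\ph$. They prove the bound $6\|\ph\|_\infty^2/N$ on the mean square error, and a central limit theorem. They also observe that the \emph{asymptotic} variance for $\hat p$ is at most $2p(1-p)$. The first inequality in~\eqref{eq:intro2} shows that such a bound holds for every $N$ and $k$; it gains a factor of order $p$ over the known non-asymptotic estimate. The results of~\cite{CDGR19} rest on the analysis of Fleming--Viot systems in \cite{Vil,CDGR20}, which is extended to $k$ proportional to $N$ in~\cite{CGR}. These central limit theorems assume atomless killing times, and so exclude the ties which occur for Markov chains. If $\xi$ takes finitely many values, AMS reduces to a sequential Monte Carlo method with finitely many steps; see \cite[Section~3.4]{BGGLR} and~\cite{Du}. We are not aware of a central limit theorem for Markov chains and general $\xi$. Finally, concentration inequalities for related particle systems are given in \cite{DR,JR}, with constants which depend on the model.

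To prove~\eqref{eq:intro}, we replace the weights by random ones, chosen so that each iteration decreases the estimator in the convex order. The conditional independence of the replicas, on which the argument relies, is taken from~\cite{BGGLR}. The dominating measure is Rubin's Bayesian bootstrap~\cite{Rub} of a crude Monte Carlo sample. Beta distributed weights also appear, for another purpose, in nested sampling~\cite{Ski}, and the convex order is used to compare Monte Carlo methods in~\cite{AV}. For the central limit theorem, we use the level as a time index and separate a mutation martingale from a branching martingale, as in \cite{Vil,CDGR20,CDGR19}. We handle ties by reading the replicas one transition at a time.

Sections~\ref{sec:AMS} and~\ref{sec:GAMS} describe the AMS algorithm and the GAMS framework. The domination theorem is proved in Section~\ref{sec:dom} and the central limit theorem in Section~\ref{sec:clt}. Section~\ref{sec:ex} contains the extremal example and some practical conclusions.

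\subsection{Notation}

Throughout, $E_1,E_2,\dots$ are independent standard exponential variables and $\Gamma_n=E_1+\dots+E_n$, with $\Gamma_0=0$. The vector $(E_1,\dots,E_n)/\Gamma_n$ is uniform on the simplex of $\R^n$ and independent of $\Gamma_n$. For $n=N$ we denote it by $D$. The canonical basis vectors are denoted by $e_j$.

A \emph{convex test function} is a convex lower semicontinuous map $F:\R^d\to[0,+\infty]$. We write $Y\cx Y'$ if $\E F(Y)\le\E F(Y')$ for all such $F$. By monotone approximation, it is enough to consider Lipschitz $F$. If $Y'$ is integrable, then $Y$ is integrable and has the same mean (use $F(y)=|y|$, and $F(y)=(c\pm y_i)_+$ with $c\to\infty$). The inequality then holds for all real valued convex $F$. The following facts follow from Fubini's theorem and Jensen's inequality; see~\cite{SS} for background.
\begin{enumerate}[(C1)]
\item If $Y\cx Y'$ and $\Phi$ is a random affine map independent of both, then $\Phi(Y)\cx\Phi(Y')$.
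\item If $(Y_i)$ and $(Y_i')$ are two finite families of independent vectors and $Y_i\cx Y_i'$ for each $i$, then $(Y_i)_i\cx(Y_i')_i$.
\item If $Y_1,\dots,Y_r$ have the same law, with any dependence, and $\alpha$ is a random probability vector independent of $(Y_1,\dots,Y_r)$, then $\sum_j\alpha_jY_j\cx Y_1$.
\item If $Y$ is integrable, then $\E(Y\mid\mathcal G)\cx Y$ for any $\sigma$-field $\mathcal G$.
\end{enumerate}

\section{The AMS algorithm for Markov chains}\label{sec:AMS}

This section recalls the algorithm of \cite[Section~2]{BGGLR}.

\subsection{The Markov chain setting}

The chain $X$ takes values in a Polish space $\mathcal S$, starts from a point $x_0$ and is stopped at $\tau_A$. Its law $\pi$ is a probability measure on $\calP=\mathcal S^\N$. The reaction coordinate is any measurable map $\xi:\mathcal S\to\R$. For a path $x$ and a level $z$, set
\[
\Xi(x)=\sup_{t\in\N}\xi(x_t),\qquad {\rm T}_z(x)=\inf\{t\in\N:\xi(x_t)>z\},\qquad \tau_z={\rm T}_z(X).
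\]
The resampling kernel $\pi_z(x,\cdot)$ is the law of a path which copies $x$ up to time ${\rm T}_z(x)$ included, and then follows the stopped Markov dynamics. A last level $\zm\in\R$ is given. In applications, $\xi>\zm$ on $B$.

\subsection{The AMS algorithm}

Fix $1\le k<N$. At iteration $q$, the system consists of $N$ \emph{working} replicas, each of weight $W^{(q)}/N$, and of \emph{retired} replicas, whose paths and weights no longer change. Initially $W^{(0)}=1$, the working replicas are independent with law $\pi$, and none is retired. The following steps are performed for $q=0,1,\dots$

\paragraph{The level computation step} Let $Z^{(q)}$ be the $k$-th smallest value of $\Xi$ among the working replicas. If no working replica satisfies $\Xi>Z^{(q)}$, reset $Z^{(q)}=+\infty$.

\paragraph{The stopping criterion} If $Z^{(q)}>\zm$, stop and set $Q=q$.

\paragraph{The splitting step} Retire all the working replicas with $\Xi\le Z^{(q)}$, and let $K^{(q+1)}\in\{k,\dots,N-1\}$ be their number. Draw $K^{(q+1)}$ parents, independently and uniformly among the other working replicas. Set $W^{(q+1)}=(1-K^{(q+1)}/N)\,W^{(q)}$.

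\paragraph{The resampling step} For each draw, with parent $x$, create independently a new working replica with law $\pi_{Z^{(q)}}(x,\cdot)$.

\subsection{The AMS estimator}

Denote by $(X^{(n,q)},G^{(n,q)})_{n\in I^{(q)}}$ all the replicas, working or retired, and their weights at iteration $q$. The weights sum to one. The system is frozen after iteration $Q$, and
\begin{equation}\label{eq:est}
\hat\pi^{(q)}=\sum_{n\in I^{(q)}}G^{(n,q)}\delta_{X^{(n,q)}},\qquad \hat\pi=\lim_{q\to\infty}\hat\pi^{(q)}.
\end{equation}
If $Q<\infty$, then $\hat\pi=\hat\pi^{(Q)}$ is the estimator of~\cite{BGGLR}. If $Q=\infty$, the limit exists in total variation, since $W^{(q)}\le(1-1/N)^q$. We write $\hat p$ for the $\hat\pi$-measure of the set of paths which enter $B$ before $A$.

\section{Generalized Adaptive Multilevel Splitting}\label{sec:GAMS}

We now isolate the properties of the GAMS framework that we use, and define the two classes of algorithms covered by the domination theorem.

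\subsection{The general setting}\label{sec:gen}

Let $\pi$ be a probability measure on a Polish space $\calP$. An algorithm produces finite weighted systems $(X^{(n,q)},G^{(n,q)})_{n\in I^{(q)}}$, starting from $N$ independent replicas with law $\pi$ and weight $1/N$. It comes with a filtration $(\calF^{(q)})_{q\ge0}$ and with parent maps $P^{(q+1)}:I^{(q+1)}\to I^{(q)}$; a replica which is kept counts as its own child. We let $\calH^{(0)}$ be trivial and require that
\[
\calH^{(q+1)}:=\calF^{(q)}\vee\sigma(P^{(q+1)})\subset\calF^{(q+1)}.
\]
The branching number $B^{(n,q+1)}$ is the number of children of $n$. Each child $n'$ of $n$ receives the weight
\[
G^{(n',q+1)}=\frac{G^{(n,q)}}{b^{(n,q+1)}},\qquad\text{where}\quad b^{(n,q+1)}=\E\bigl(B^{(n,q+1)}\mid\calF^{(q)}\bigr)\in(0,\infty).
\]
Thus the labels and weights at iteration $q$ are $\calH^{(q)}$-measurable.

\begin{Ass}\label{ass:ci}
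For each $q$, there are $\calF^{(q)}$-measurable random probability measures $(\mu^{(n,q)})_{n\in I^{(q)}}$ on $\calP$ such that:
\begin{enumerate}[(i)]
\item given $\calF^{(q)}$, the replicas $X^{(n,q)}$ are independent with laws $\mu^{(n,q)}$;
\item given $\calH^{(q+1)}$, the replicas $X^{(n',q+1)}$ are independent with laws $\mu^{(P^{(q+1)}(n'),q)}$.
\end{enumerate}
\end{Ass}

The number of iterations $Q$ is a stopping time for $(\calF^{(q)})$. After $Q$, we freeze the system and the filtration and take the identity as parent map. This preserves Assumption~\ref{ass:ci}. The estimator is defined by~\eqref{eq:est}.

The following is the only result of~\cite{BGGLR} that we need. It is Proposition~4.3 there (the form of (ii) in terms of the parents is displayed in its proof), together with Section~3.3 for the last assertion.

\begin{Pro}[\cite{BGGLR}]
Every algorithm of the GAMS framework of~\cite{BGGLR}, under Assumptions~1--3 of that paper, satisfies Assumption~\ref{ass:ci} above, with $\mu^{(n,q)}=\pi_{Z^{(q)}}(X^{(n,q)},\cdot)$. This applies to the AMS algorithm of Section~\ref{sec:AMS}.
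\end{Pro}

For AMS, $\calF^{(q)}$ records the past splitting steps and the paths up to their first passage above $Z^{(q)}$. Assumption~\ref{ass:ci} is then a strong Markov property.

\subsection{Two classes of algorithms}

\begin{Def}
An algorithm has \emph{fixed size} if it always has $N$ working replicas, the others being retired, and if each iteration $q<Q$ is of the following form. An $\calF^{(q)}$-measurable set of $K^{(q+1)}\in\{1,\dots,N-1\}$ working replicas is retired. All replicas are kept, and $K^{(q+1)}$ new working replicas are added. Given $\calF^{(q)}$, their parents are independent and uniform among the remaining working replicas.
\end{Def}

The weights are then the same as in Section~\ref{sec:AMS}, so that $\hat\pi$ is defined even if $Q=\infty$. The AMS algorithm has fixed size. So do its variants without extinction and with randomized levels, and its version for Gaussian bridges \cite[Section~3.5]{BGGLR}. The Fleming--Viot systems of \cite{CDGR20,CGR} are also of this form whenever the strong Markov property holds for the system at its branching times. In that case, a replica is the whole trajectory that a particle would follow if it were never resampled.

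\begin{Def}
An algorithm is \emph{sub-geometric} if, given $\calF^{(q)}$, the branching numbers $B^{(n,q+1)}$ are independent, and each is dominated in the convex order by the geometric law on $\{1,2,\dots\}$ with the same mean.
\end{Def}

The domination holds for any log-concave law on $\{1,2,\dots\}$, by the cut criterion \cite[Section~3.A]{SS}. Examples are $1+{\rm Poisson}$, $1+{\rm Binomial}$, and the randomized rounding of a real number $b\ge1$. The means may depend on the replica and on the past in any $\calF^{(q)}$-measurable way. In general, these algorithms do not conserve mass and their number of iterations is unbounded.

\section{The domination theorem}\label{sec:dom}

We state the main result and its consequences in Section~\ref{sec:statement}, and prove it in Sections~\ref{sec:proof} and~\ref{sec:proofs}.

\subsection{Statement of the main result}\label{sec:statement}

Let $X^{(1)},\dots,X^{(N)}$ be independent with law $\pi$, and independent of the $E_n$.

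\begin{The}\label{th:main}
Consider an algorithm as in Section~\ref{sec:gen}, satisfying Assumption~\ref{ass:ci}. Let $\ph:\calP\to\R^d$ be $\pi$-integrable.
\begin{enumerate}[(i)]
\item If the algorithm has fixed size, then, whether or not it terminates,
\[
\hat\pi(\ph)\cx\sum_{n=1}^ND_n\,\ph(X^{(n)})\cx\frac1N\sum_{n=1}^NE_n\,\ph(X^{(n)}).
\]
\item If the algorithm is sub-geometric and $Q<\infty$ almost surely, then
\[
\hat\pi(\ph)\cx\frac1N\sum_{n=1}^NE_n\,\ph(X^{(n)}).
\]
\end{enumerate}
In both cases, $\hat\pi(\ph)$ is integrable and $\E(\hat\pi(\ph))=\pi(\ph)$.
\end{The}

\begin{Cor}\label{cor}
Let $\ph\in L^2(\pi)$ be real valued. In case (i),
\begin{equation}\label{eq:var}
\Var\bigl(\hat\pi(\ph)\bigr)\le\frac{2}{N+1}\Var_\pi(\ph).
\end{equation}
In case (ii), the variance is at most $(2\pi(\ph^2)-\pi(\ph)^2)/N$.

Suppose now that $0\le\ph\le1$, and set $p=\pi(\ph)$. Let $\bar p$ be the average of $\hat\pi(\ph)$ over $R$ independent runs of possibly different algorithms of either type, each started with $N$ replicas. Then, for all $t>0$,
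\begin{equation}\label{eq:tail}
\P\bigl(\sqrt{\bar p}\ge\sqrt p+t\bigr)\le e^{-NRt^2},\qquad
\P\bigl(\sqrt{\bar p}\le\sqrt p-t\bigr)\le e^{-NRt^2}.
\end{equation}
\end{Cor}

\begin{proof}
For the variance bounds, take $F(y)=(y-\pi(\ph))^2$ and use $\sum_nD_n=1$, $\E D_n^2=2/(N(N+1))$ and $\E E_n^2=2$.

Let $0\le\ph\le1$ and $\theta<1$. By convexity of $u\mapsto1/(1-\theta u)$ on $[0,1]$,
\begin{equation}\label{eq:mgf}
\E e^{\theta N\hat\pi(\ph)}\le\Bigl(\E\frac1{1-\theta\ph(X^{(1)})}\Bigr)^N\le\Bigl(1+\frac{p\theta}{1-\theta}\Bigr)^N\le\exp\frac{Np\theta}{1-\theta}.
\end{equation}
We may assume $p>0$. For $x>0$, the choice $\theta=1-\sqrt{p/x}$ gives $\theta x-p\theta/(1-\theta)=(\sqrt x-\sqrt p)^2$. Chernoff's bound with $x=(\sqrt p\pm t)^2$ then yields the first inequality in~\eqref{eq:tail}, and the second for $t<\sqrt p$. The case $t=\sqrt p$ follows by letting $t\uparrow\sqrt p$, and for $t>\sqrt p$ the second event is empty.
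\end{proof}

\begin{Rem}[On the need for a condition on the branching numbers]
Almost sure termination alone does not imply unbiasedness. Take independent branching numbers uniform on $\{0,2\}$, and stop when no replica is left. A critical Galton--Watson process dies out, so $Q<\infty$ almost surely, while $\hat\pi=0$.
\end{Rem}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proof}

The proof is based on the following notion.

\begin{Def}
An \emph{envelope} is a sequence of random vectors $\Lambda^{(q)}\in\R_+^{I^{(q)}}$ with the following properties. Each $\Lambda^{(q)}$ is a measurable function of $\calH^{(q)}$-measurable variables and of an auxiliary variable $\zeta_q$, independent of the whole algorithm. Moreover, almost surely:
\begin{enumerate}[(E1)]
\item $\E(\Lambda^{(q)}_n\mid\calH^{(q)})=G^{(n,q)}$ for all $n\in I^{(q)}$;
\item $\Law(\bar\Lambda^{(q+1)}\mid\calF^{(q)})\cx\Law(\Lambda^{(q)}\mid\calF^{(q)})$, where
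\[
\bar\Lambda^{(q+1)}_n=\sum_{n':\,P^{(q+1)}(n')=n}\Lambda^{(q+1)}_{n'},\qquad n\in I^{(q)}.
\]
\end{enumerate}
\end{Def}

We use two propositions, whose proofs are given in Section~\ref{sec:proofs}. The first says that an envelope controls the estimator at all iterations. The second constructs envelopes.

\begin{Pro}\label{pro:comp}
Suppose that Assumption~\ref{ass:ci} holds and let $(\Lambda^{(q)})$ be an envelope. For a measurable $\ph:\calP\to\R^d$, set $Y^{(q)}=\sum_{n\in I^{(q)}}\Lambda^{(q)}_n\ph(X^{(n,q)})$. Then, for all $q$,
\[
\hat\pi^{(q)}(\ph)\cx Y^{(q)}\qquad\text{and}\qquad Y^{(q+1)}\cx Y^{(q)}.
\]
\end{Pro}

\begin{Pro}\label{pro:env}
An algorithm of fixed size has an envelope with $\Lambda^{(0)}=D$. A sub-geometric algorithm has an envelope with $\Lambda^{(0)}=(E_1,\dots,E_N)/N$.
\end{Pro}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By the two propositions, $\hat\pi^{(q)}(\ph)\cx Y^{(0)}$ for all $q$, and $Y^{(0)}$ has the announced law. Convex test functions are nonnegative and lower semicontinuous. By Fatou's lemma, we thus get $\hat\pi(\ph)\cx Y^{(0)}$ as soon as $\hat\pi^{(q)}(\ph)\to\hat\pi(\ph)$ in probability.

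This convergence is clear if $Q<\infty$ almost surely. For an algorithm of fixed size and a bounded $\ph$, it holds almost surely and in $L^1$. In that case we deduce that $\E\hat\pi=\E\hat\pi^{(q)}=\pi$ as measures. Hence, for an integrable $\ph$, the variable $\hat\pi(\ph)$ is almost surely well defined, and for any bounded $\psi$,
\[
\limsup_{q\to\infty}\E\bigl|\hat\pi^{(q)}(\ph)-\hat\pi(\ph)\bigr|\le2\pi(|\ph-\psi|).
\]
The right-hand side is arbitrarily small, which gives the convergence.

The second inequality in (i) follows from (C4) and (C1), because $\E(E_n/N\mid D)=D_n\E(\Gamma_N)/N=D_n$. Finally, $Y^{(0)}$ is integrable with mean $\pi(\ph)$, so the same is true of $\hat\pi(\ph)$.
\end{proof}

\begin{Rem}[On mass conservation]
If the weights always sum to one, take $\Lambda^{(q)}=e_J$, where the label $J$ is drawn according to the weights. This is an envelope: given $\calF^{(q)}$, both vectors in (E2) equal $e_n$ with probability $G^{(n,q)}$. If $Q<\infty$, the proof above gives $\hat\pi(\ph)\cx\ph(X^{(1)})$, and so recovers the mass conserving case of \cite[Theorem~4.1]{BGGLR}. This envelope gives no decay with $N$, unlike those of Proposition~\ref{pro:env}.
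\end{Rem}

\subsection{Proofs of Propositions~\ref{pro:comp} and~\ref{pro:env}}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{pro:comp}]
By (E1), integrating $Y^{(q)}$ over $\zeta_q$ gives $\hat\pi^{(q)}(\ph)$. The first inequality is therefore Jensen's inequality.

For the second, fix a convex test function $F$ and define, for $\lambda\in\R^{I^{(q)}}$,
\[
\Psi(\lambda)=\int F\Bigl(\sum_{n\in I^{(q)}}\lambda_n\ph(x_n)\Bigr)\prod_{n\in I^{(q)}}\mu^{(n,q)}(dx_n).
\]
This is an $\calF^{(q)}$-measurable convex test function; it is lower semicontinuous by Fatou's lemma.

Condition on $\calH^{(q+1)}$ and $\zeta_{q+1}$. Then $\Lambda^{(q+1)}$ is fixed. By Assumption~\ref{ass:ci}(ii), the replicas are independent and all the children of $n$ have law $\mu^{(n,q)}$. By (C3), the contribution of these children to $Y^{(q+1)}$ is dominated by $\bar\Lambda_n^{(q+1)}\ph(x_n)$, with $x_n$ distributed according to $\mu^{(n,q)}$. Different families are independent, so (C2) and (C1) give
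\[
\E\bigl(F(Y^{(q+1)})\mid\calH^{(q+1)},\zeta_{q+1}\bigr)\le\Psi(\bar\Lambda^{(q+1)}).
\]
Using (E2), we obtain
\[
\E\bigl(F(Y^{(q+1)})\mid\calF^{(q)}\bigr)\le\E\bigl(\Psi(\bar\Lambda^{(q+1)})\mid\calF^{(q)}\bigr)\le\E\bigl(\Psi(\Lambda^{(q)})\mid\calF^{(q)}\bigr).
\]
Since $\calH^{(q)}\subset\calF^{(q)}$, the vector $\Lambda^{(q)}$ is independent of the replicas given $\calF^{(q)}$. By Assumption~\ref{ass:ci}(i), the last term is thus $\E(F(Y^{(q)})\mid\calF^{(q)})$.
\end{proof}

Proposition~\ref{pro:env} requires a lemma which compares multinomial branching with the uniform law on the simplex. Step~1 of its proof is a classical identity for Dirichlet laws, see~\cite{Set}.

\begin{Lem}\label{lem:dir}
Let $m\ge1$, and let $J_1,J_2,\dots$ be independent, uniform on $\{1,\dots,m\}$, and independent of the $E_n$. For $K\ge0$, set
\[
\Delta_K=\frac1{\Gamma_{m+K}}\Bigl(\sum_{i=1}^mE_i\,e_i+\sum_{j=1}^KE_{m+j}\,e_{J_j}\Bigr)\in\R^m.
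\]
Then $\Delta_K\cx\Delta_0$.
\end{Lem}

\begin{proof}
\underline{Step 1.} The vector $\Delta_0$ is uniform on the simplex. Given $J_1=j$, the vector $\Delta_1$ has the Dirichlet law with parameter $(1,\dots,1)+e_j$, whose density with respect to the uniform law is $y\mapsto my_j$. The average over $j$ of these densities is $1$. Hence $\Delta_1$ has the same law as $\Delta_0$.

\underline{Step 2.} We argue by induction on $K$. With $\beta_K=E_{m+K+1}/\Gamma_{m+K+1}$,
\[
\Delta_{K+1}=(1-\beta_K)\Delta_K+\beta_K\,e_{J_{K+1}},
\]
and $\beta_K$, $\Delta_K$, $J_{K+1}$ are independent. Set $\gamma=\Gamma_{m+1}/\Gamma_{m+K+1}\in(0,1]$. This variable is independent of $(\Delta_0,\Delta_1)$. Moreover, $\gamma\beta_0=E_{m+1}/\Gamma_{m+K+1}$ has the law of $\beta_K$, and $\gamma\beta_0$, $\Delta_0$, $J_1$ are independent. If $\Delta_K\cx\Delta_0$, then (C1) gives
\[
\Delta_{K+1}\cx(1-\gamma\beta_0)\Delta_0+\gamma\beta_0\,e_{J_1}=(1-\gamma)\Delta_0+\gamma\Delta_1.
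\]
By Step~1 and (C3), the right-hand side is dominated by $\Delta_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:env}]
In both constructions below, (E1) is immediate, and (E2) is an equality in law on $\{Q\le q\}$. We check (E2) on $\{Q>q\}$, conditionally on $\calF^{(q)}$.

\medskip\noindent\emph{Fixed size.} For a retired label, set $\Lambda^{(q)}_n=G^{(n,q)}$. On the working labels, let $\Lambda^{(q)}$ be $W^{(q)}$ times an independent copy of $D$.

The two vectors in (E2) agree on the labels which are already retired. List the $N$ working labels with the $K=K^{(q+1)}$ newly retired ones first, and set $m=N-K$. On these labels, $\Lambda^{(q)}/W^{(q)}$ has the law of $D$. Since $W^{(q+1)}/W^{(q)}=m/N$, the vector $\bar\Lambda^{(q+1)}/W^{(q)}$ has the law of
\[
\Bigl(\frac1N,\dots,\frac1N,\ \frac mN\,\Delta_K\Bigr).
\]
Let $\Delta$ be the vector of the last $m$ coordinates of $D$, divided by their sum. It has the law of $\Delta_0$ and is independent of $(D_1,\dots,D_K)$. Lemma~\ref{lem:dir}, (C1) and (C4) therefore give
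\[
\Bigl(\frac1N,\dots,\frac1N,\ \frac mN\,\Delta_K\Bigr)\cx\Bigl(\frac1N,\dots,\frac1N,\ \frac mN\,\Delta\Bigr)=\E(D\mid\Delta)\cx D.
\]

\medskip\noindent\emph{Sub-geometric branching.} Let $\Lambda_n^{(q)}$ be $G^{(n,q)}$ times an independent standard exponential variable. Both vectors in (E2) have independent coordinates, so by (C2) it is enough to treat one label. Let $B$ be its branching number and $b$ the mean of $B$. We must show that $\Gamma_B/b\cx E_1$, where $B$ is independent of the exponential variables.

Let $F$ be a Lipschitz convex test function and set $c(j)=\E F(\Gamma_j/b)$. For $u,v\ge0$, we have $F(s+u+v)-F(s+u)-F(s+v)+F(s)\ge0$. Hence $c(j+2)-2c(j+1)+c(j)\ge0$, and $c$ extends to a convex function by linear interpolation. If $B^*$ is geometric with mean $b$, we get $\E c(B)\le\E c(B^*)$. Finally, $\Gamma_{B^*}$ is exponential with mean $b$, so $\E c(B^*)=\E F(E_1)$.
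\end{proof}

\section{The central limit theorem}\label{sec:clt}

We return to the AMS algorithm of Section~\ref{sec:AMS}. In this section, $\Xi$ stands for $\Xi(X)$ inside probabilities and expectations.

\subsection{Statement of the result}

\begin{Ass}\label{ass:clt}
The time $T=\tau_A\wedge\tau_{\zm}$ is almost surely finite, and $\P(\Xi>\zm)>0$.
\end{Ass}

For a real valued $\ph\in L^2(\pi)$, set $H_t=\E(\ph(X)\mid X_0,\dots,X_t)$ and $L_t=\max_{s\le t}\xi(X_s)$. Define
\[
p_z=\P(\Xi>z),\qquad w(z)=\max\{\P(\Xi\ge z),\,p_{\zm}\},
\]
and, for $z\le\zm$,
\[
V(z)=p_z^2\,\Var(H_{\tau_z}\mid\Xi>z).
\]

\begin{The}\label{th:clt}
Suppose that Assumption~\ref{ass:clt} holds, and let $N\to\infty$ with $k/N\to0$. For any $\ph\in L^2(\pi)$, the variable $\sqrt N(\hat\pi(\ph)-\pi(\ph))$ converges in law to a centered Gaussian variable with variance
\begin{equation}\label{eq:sigma}
\sigma^2(\ph)=\E\sum_{t\ge0}w(L_t)(H_{t+1}-H_t)^2+\E\Bigl(\frac{V(\Xi)}{w(\Xi)}\one_{\Xi\le\zm}\Bigr).
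\end{equation}
Moreover, $N\Var(\hat\pi(\ph))\to\sigma^2(\ph)$.
\end{The}

The first term in~\eqref{eq:sigma} comes from the Markov transitions and the second from the choice of the parents.

\begin{Rem}[On the atomless case]
Suppose that $z\mapsto p_z$ is continuous and that $\ph$ vanishes on $\{\Xi\le\zm\}$. An integration by parts turns~\eqref{eq:sigma} into
\[
p_{\zm}^2\Var(\ph(X)\mid\Xi>\zm)-\pi(\ph)^2\log p_{\zm}-2\int_{-\infty}^{\zm}\Var(H_{\tau_z}\mid\Xi>z)\,p_z\,dp_z .
\]
This is the expression found for diffusions in~\cite{CDGR19}.
\end{Rem}

\subsection{Reading the algorithm one transition at a time}\label{sec:read}

Set $U_t=(X_0,\dots,X_t)$ for $t\le T$, and let $U_t$ be the whole path $X$ for $t>T$. Then $U$ is a Markov chain. We call its states \emph{nodes}: they are \emph{open} for $t\le T$, and \emph{closed} afterwards. The open node $U_T$ is called \emph{final}; this property can be read off the node. The \emph{level} of $U_t$ is $\ell(U_t)=L_{t\wedge T}$. For a closed node, $\ell=\Xi$ as soon as one of the two is at most $\zm$.

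We reveal a run of the AMS algorithm gradually. At any moment, each replica has been read up to some node, initially $U_0$. Let $\ell_{\min}$ be the smallest level of an open working replica, and repeat the following rule.
\begin{itemize}
\item If no working replica is open, \emph{stop}.
\item Otherwise, if at least $k$ closed working replicas satisfy $\ell<\ell_{\min}$ and $\ell\le\zm$, \emph{split}: retire all the closed working replicas, reveal the parents one by one, and put each new replica at the node of its parent.
\item Otherwise, \emph{move}: take the open working replica of level $\ell_{\min}$ with the smallest label and reveal its next node. The level of this move is $\ell_{\min}$.
\end{itemize}

Let us check that this rule follows the algorithm. The levels of the moves are nondecreasing, and a replica is closed by a move of its own level. Every split or stop comes just after a move; let $Z$ be the level of that move. All closed replicas then have level at most $Z$. Since the move was allowed, fewer than $k$ closed working replicas satisfy $\ell<Z$ and $\ell\le\zm$.

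At a split, this forces $Z\le\zm$ and $Z<\ell_{\min}$. Hence $Z=Z^{(q)}$, and the closed working replicas are exactly those that AMS retires. The open ones have level greater than $Z$ and were reached by moves of level at most $Z$, so they have been read exactly up to ${\rm T}_Z$. At a stop, either $Z>\zm$ and fewer than $k$ working replicas satisfy $\Xi\le\zm$, or $Z\le\zm$ is both the $k$-th smallest and the largest value of $\Xi$. In both cases AMS stops.

By induction, given what has been revealed, the unread parts of the replicas are independent Markov continuations of their nodes. In particular, each move is a transition of $U$. Almost surely, each node that is reached is one from which $U$ becomes closed with probability one, so each iteration contains finitely many moves. The total weight of the open replicas thus tends to zero, whether $Q$ is finite or not.

For a bounded function $g$ on nodes and an open node $u$, let $\calL g(u)$ and $\calV g(u)$ be the mean and the variance of $g(U_{t+1})-g(u)$ given $U_t=u$. Let $S(g)$ be the sum, over all replicas, of the current weight times the value of $g$ at the current node.

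A move of a replica with weight $G$ from the node $u$ adds to $S(g)$ the drift $G\,\calL g(u)$ and a centered increment of conditional variance $G^2\,\calV g(u)$. The split of iteration $q$ adds
\begin{equation}\label{eq:split}
\frac{W^{(q+1)}}N\sum_{j=1}^{K^{(q+1)}}\bigl(g(u_j)-\bar g\bigr),
\end{equation}
where $u_j$ is the node of the $j$-th parent and $\bar g$ is the average of $g$ over the open replicas before the split. Indeed, these replicas contribute $W^{(q+1)}\bar g$ before the split, and the working replicas contribute $W^{(q+1)}\bigl((N-K^{(q+1)})\bar g+\sum_jg(u_j)\bigr)/N$ after it. We count~\eqref{eq:split} as $K^{(q+1)}$ successive centered increments, giving the value $\bar g$ to the copies whose parent is not yet revealed. Then, at every step,
\begin{equation}\label{eq:dec}
S(g)=g(U_0)+\sum_{\text{past moves}}G\,\calL g(u)+M(g),
\end{equation}
where $M(g)$ is a martingale which starts from $0$ and has increments bounded by $2\|g\|_\infty/N$.

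Finally, for a function $f$ on open nodes, set
\[
\rho^N(f)=\sum_{\text{all moves}}G\,f(u),\qquad \rho(f)=\E\sum_{t=0}^Tf(U_t).
\]

\subsection{Proof of Theorem~\ref{th:clt}}

We again use two propositions, proved in Section~\ref{sec:cltproofs}. The first is a law of large numbers for the moves.

\begin{Pro}\label{pro:lln}
Let $f\in L^1(\rho)$ and let $g$ be bounded. Then:
\begin{enumerate}[(i)]
\item $\E\rho^N(|f|)\le\rho(|f|)$;
\item $\E\sup M(g)^2\le4\bigl(\rho(\calV g)+\|g\|_\infty^2\bigr)/N$, the supremum being over all steps;
\item $\sup_{z\in\R\cup\{+\infty\}}\bigl|(\rho^N-\rho)(f\one_{\ell\le z})\bigr|\to0$ in probability.
\end{enumerate}
\end{Pro}

The second describes the system at the splits. For $|\ph|\le1$, let $h(u)$ be the expectation of $\ph$ over the continuations of the node $u$. Thus $\calL h=0$, $h=\ph$ on closed nodes, and $\rho(\calV h)=\Var_\pi(\ph)$. For $i=0,1,2$, set
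\[
g_i=h^i\,\one_{\rm open},\qquad a_i(z)=\E\bigl(H_{\tau_z}^i\one_{\Xi>z}\bigr)\quad(z\le\zm),
\]
so that $V=a_0a_2-a_1^2$. Let $S_i^{(q)}$ be the value of $S(g_i)$ just before the split of iteration $q$, and let
\[
\kappa^N=\sum_{q<Q}\bigl(W^{(q)}-W^{(q+1)}\bigr)\delta_{Z^{(q)}}.
\]

\begin{Pro}\label{pro:unif}
The functions $a_i$ have bounded variation. In the setting of Theorem~\ref{th:clt}, the following quantities tend to zero in probability:
\begin{enumerate}[(i)]
\item $\sup_{q<Q}|S_i^{(q)}-a_i(Z^{(q)})|$, for $i=0,1,2$;
\item $\sup_{\rm moves}|NG-w(\ell(u))|$;
\item $\sup_{z\le\zm}|\kappa^N((-\infty,z])-\P(\Xi\le z)|$.
\end{enumerate}
\end{Pro}

\begin{proof}[Proof of Theorem~\ref{th:clt}]
\underline{Step 1.} Suppose that $|\ph|\le1$. The total weight of the open replicas tends to zero, so $S(h)$ tends to $\hat\pi(\ph)$ along the run. By~\eqref{eq:dec}, $\sqrt N(\hat\pi(\ph)-\pi(\ph))$ is the terminal value of the martingale $\sqrt NM(h)$. This martingale is bounded in $L^2$ and has increments at most $2/\sqrt N$. Since $S_i^{(q)}$ is $W^{(q+1)}$ times the average of $h^i$ over the open replicas, the sum of its conditional variances is
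\begin{equation}\label{eq:qv}
\sum_{\text{moves}}(NG)\,G\,\calV h(u)+\sum_{q<Q}\frac{K^{(q+1)}}N\Bigl(S_0^{(q)}S_2^{(q)}-(S_1^{(q)})^2\Bigr).
\end{equation}

By Propositions~\ref{pro:unif}(ii) and~\ref{pro:lln}, the first sum converges in probability to $\rho(w(\ell)\calV h)$. This is the first term of~\eqref{eq:sigma}, because $w(L_t)=w(L_T)$ for $t\ge T$ and the increments of $H$ after $T$ are conditionally orthogonal.

In the second sum, $K^{(q+1)}/N=(W^{(q)}-W^{(q+1)})/W^{(q)}$. The move just before the split has level $Z^{(q)}$ and weight $W^{(q)}/N$. Since $w\ge p_{\zm}>0$ and $\kappa^N$ has mass at most one, items (i) and (ii) of Proposition~\ref{pro:unif} show that the second sum differs from $\int(V/w)\,d\kappa^N$ by a term which tends to zero in probability. The function $V/w$ has bounded variation on $(-\infty,\zm]$. It is therefore a uniform limit of finite linear combinations of indicators of intervals, possibly reduced to points. By item (iii), the integral converges in probability to the second term of~\eqref{eq:sigma}.

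Thus~\eqref{eq:qv} converges in probability to $\sigma^2(\ph)$. The convergence in law follows from the martingale central limit theorem \cite[Theorem~35.12]{Bil}, or from Lenglart's inequality if $\sigma(\ph)=0$. Theorem~\ref{th:main}, applied to $\ph-\pi(\ph)$ and $F(y)=y^4$, shows that $\sqrt N(\hat\pi(\ph)-\pi(\ph))$ is bounded in $L^4$. Hence its variance converges too.

\underline{Step 2.} Let $\ph\in L^2(\pi)$. Since $w\le1$ and $V(z)/w(z)\le\pi(\ph^2)$, the map $\sigma$ is a seminorm with $\sigma^2(\ph)\le2\pi(\ph^2)$. By~\eqref{eq:var}, for any bounded $\psi$ and any $N$,
\[
N\,\E\bigl((\hat\pi-\pi)(\ph-\psi)\bigr)^2\le2\pi\bigl((\ph-\psi)^2\bigr).
\]
Both assertions therefore extend from bounded functions to $L^2(\pi)$ by density.
\end{proof}

\subsection{Proofs of Propositions~\ref{pro:lln} and~\ref{pro:unif}}\label{sec:cltproofs}

\begin{proof}[Proof of Proposition~\ref{pro:lln}]
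Call $f$ \emph{simple} if it is nonnegative, bounded, and zero on all nodes longer than some fixed length. For such an $f$, set $g_f(u)=\E(\sum_{s=t}^Tf(U_s)\mid U_t=u)$ on open nodes, and $g_f=0$ on closed ones. Then $g_f$ is bounded, $\calL g_f=-f$, and $\calV g_f$ is simple. Equation~\eqref{eq:dec} reads
\begin{equation}\label{eq:simple}
\sum_{\text{past moves}}G\,f(u)+S(g_f)=\rho(f)+M(g_f).
\end{equation}
Since $S(g_f)\ge0$, taking expectations gives (i) for simple $f$. The general case follows by monotone convergence.

For (ii), we bound the sum of the conditional variances of $M(g)$. Since $G\le1/N$, the moves contribute at most $\rho^N(\calV g)/N$. By~\eqref{eq:split}, the splits contribute at most
\[
\|g\|_\infty^2\sum_{q<Q}K^{(q+1)}\Bigl(\frac{W^{(q+1)}}N\Bigr)^2\le\frac{\|g\|_\infty^2}N\sum_{q<Q}\bigl(W^{(q)}-W^{(q+1)}\bigr)\le\frac{\|g\|_\infty^2}N.
\]
We conclude by (i) and Doob's inequality.

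For (iii), let $f$ first be simple. Then $S(g_f)$ tends to zero along the run, so \eqref{eq:simple} and (ii) give $\rho^N(f)\to\rho(f)$ in $L^2$. Differences of simple functions are dense in $L^1(\rho)$. By (i), $\rho^N(f)\to\rho(f)$ in $L^1$ for every $f\in L^1(\rho)$.

To obtain uniformity in $z$, we may assume $f\ge0$. Given $\varepsilon>0$, partition $\R$ into finitely many points and open intervals, so that each interval $J$ satisfies $\rho(f\one_{\ell\in J})\le\varepsilon$. Apply the convergence to $f\one_{\ell\in J}$ for each piece $J$ of the partition. By monotonicity in $z$, the supremum in (iii) is at most $\varepsilon$ plus a term which tends to zero in probability.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:unif}]
\emph{Proof of (i).} The successor of an open node which is not final is open. At such a node, $|\calL g_i|\le\calV h$ and $\calV g_i\le4\calV h$. At a final node, $|\calL g_i|\le1$ and $\calV g_i=0$. Since $\rho(\calV h)\le1$ and $\rho(\one_{\rm final})=1$, both $\calL g_i$ and $\calV g_i$ belong to $L^1(\rho)$.

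For $z\le\zm$, stop $U$ as soon as it is closed or has level greater than $z$. Dynkin's formula gives
\[
a_i(z)=g_i(U_0)+\rho(\one_{\ell\le z}\,\calL g_i).
\]
In particular, $a_i$ has bounded variation. The moves which precede the split of iteration $q$ are exactly those of level at most $Z^{(q)}$. By~\eqref{eq:dec},
\[
|S_i^{(q)}-a_i(Z^{(q)})|\le\sup_z\bigl|(\rho^N-\rho)(\one_{\ell\le z}\,\calL g_i)\bigr|+\sup|M(g_i)|,
\]
and Proposition~\ref{pro:lln} applies.

\medskip\noindent\emph{Proof of (ii).} Set $C^N(z)=\rho^N(\one_{\rm final}\one_{\ell\le z})$. By Proposition~\ref{pro:lln}(iii), $C^N(z)\to\P(\Xi\le z)$ in probability, uniformly in $z\le\zm$. The weight of a replica does not change once it is closed, so $C^N(z)$ is the total weight of the replicas closed by moves of level at most $z$. At any move, the total weight of the retired replicas is $1-NG$.

Consider the first move of a given level $z\le\zm$. All the closed working replicas then have level less than $z$, so there are fewer than $k$ of them. Hence
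\[
0\le C^N(z-)-(1-NG)\le k/N.
\]
No split occurs between two moves of the same level, so this holds for all moves of level $z$. In the same way, for any $z\le\zm$, the first move of level greater than $z$, if there is one, satisfies
\begin{equation}\label{eq:first}
0\le C^N(z)-(1-NG)\le k/N.
\end{equation}
No split occurs after a move of level greater than $\zm$, so all such moves satisfy~\eqref{eq:first} with $z=\zm$. Since $w(z)=1-\P(\Xi<z)$ for $z\le\zm$ and $w(z)=p_{\zm}$ for $z>\zm$, this proves (ii).

\medskip\noindent\emph{Proof of (iii).} With probability tending to one, $C^N(\zm)<1$. The total weight of the closed replicas tends to one along the run, so on this event some move has level greater than $\zm$. For each $z\le\zm$, there is then a first move of level greater than $z$. The splits which precede it are those with $Z^{(q)}\le z$. For this move, $1-NG=\kappa^N((-\infty,z])$, and (iii) follows from~\eqref{eq:first}.
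\end{proof}

\section{Illustration: the worst case}\label{sec:ex}

We finally show that Theorem~\ref{th:main}(i) is asymptotically attained. The example is in the spirit of~\cite{CDGR16}, where it is shown that a Fleming--Viot system can have a larger asymptotic variance than crude Monte Carlo.

\subsection{The model}

Let $\mathcal S=\N\cup\{a,b\}$ and $x_0=0$, with $A=\{a\}$ and $B=\{b\}$ absorbing. From $0$, the chain jumps to $b$ with probability $p$ and to $1$ otherwise. From $j\ge1$, it jumps to $a$ with probability $\varepsilon$ and to $j+1$ otherwise. Thus $\P(\tau_B<\tau_A)=p$. Take
\[
\xi(j)=\frac j{j+1},\qquad\xi(a)=-1,\qquad\xi(b)=2,\qquad\zm=1,\qquad k=1.
\]
The outcome of a path is decided by its first transition, but the reaction coordinate reveals the failures slowly. Let $\tilde p$ be the Dirichlet weighted variable which dominates $\hat p$ in Theorem~\ref{th:main}(i).

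\begin{Pro}\label{pro:sharp}
Let $\lambda>0$ and $p=\lambda/N$, and let $\Pi$ be a Poisson variable with mean $\lambda$, independent of the $E_n$. If $\varepsilon=\varepsilon_N$ tends to zero fast enough, then $N\hat p$ and $N\tilde p$ both converge in law to $\Gamma_\Pi$. For every real valued convex $F$ of polynomial growth,
\[
\lim_{N\to\infty}\E F(N\hat p)=\lim_{N\to\infty}\E F(N\tilde p)=\E F(\Gamma_\Pi).
\]
In particular, the constant $2$ in~\eqref{eq:var} cannot be lowered, and the first bound in~\eqref{eq:tail} cannot be replaced by $Ce^{-cNRt^2}$ with constants $C<\infty$ and $c>1$.
\end{Pro}

\begin{proof}
Let $N_B$ be the number of initial replicas which reach $b$. It is binomial with parameters $N$ and $p$, and converges in law to $\Pi$. The variable $N\tilde p$ has the law of $N\Gamma_{N_B}/\Gamma_N$, so it converges in law to $\Gamma_\Pi$.

If $N_B=0$, then $\hat p=0$. Otherwise, consider an iteration at which $m\in\{1,\dots,N-1\}$ working replicas reach $b$. Beyond the previous level, the other ones have independent geometric lifetimes, so a tie among them has probability at most $N^2\varepsilon$. If there is no tie, one replica is retired, and $m$ increases by one with probability $m/(N-1)$. The algorithm stops when $m=N$. For fixed $N$ and $\varepsilon\to0$, the law of $\hat p$ thus converges in total variation to that of
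\[
\hat p_0=\one_{N_B\ge1}\prod_{m=N_B}^{N-1}(1-1/N)^{\nu_m},
\]
where the $\nu_m$ are independent geometric variables on $\{1,2,\dots\}$ with parameters $m/(N-1)$. Choose $\varepsilon_N$ so that this distance tends to zero.

For integers $r,s\ge1$, set $r_N=(N-1)((1-1/N)^{-r}-1)=r+O(1/N)$. The generating function of the geometric law gives
\[
\E(\hat p_0^{\,r}\mid N_B=s)=\prod_{m=s}^{N-1}\frac m{m+r_N}
=\frac{s(s+1)\cdots(s+r-1)}{N(N+1)\cdots(N+r-1)}\Bigl(1+O\Bigl(\frac{\log N}N\Bigr)\Bigr).
\]
Given $N_B=s$, the moments of $N\hat p_0$ therefore converge to those of $\Gamma_s$, which determine its law. Hence $N\hat p$ converges in law to $\Gamma_\Pi$.

The computation~\eqref{eq:mgf} with $\theta=1/2$ bounds both $\E e^{N\hat p/2}$ and $\E e^{N\tilde p/2}$ by $e^\lambda$. This gives the convergence of the expectations. Since $\Var(\Gamma_\Pi)=2\lambda$, the ratio of the two sides of~\eqref{eq:var} tends to one. Finally, a tail bound with constants $C$ and $c$ would give $\P(\Gamma_\Pi>x)\le Ce^{-c(\sqrt x-\sqrt\lambda)^2}$ for all $x>\lambda$. As $\P(\Gamma_\Pi>x)\ge(1-e^{-\lambda})e^{-x}$, this forces $c\le1$.
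\end{proof}

\subsection{Conclusions and practical recommendations}

\begin{itemize}
\item For any reaction coordinate, the variance of AMS with $N$ replicas is at most twice that of crude Monte Carlo with $N$ paths. This holds for all $N$, including the practical regime $Np\ll1$. The comparison does not count the cost of the resampled paths.

\item After $R$ independent runs, possibly with different reaction coordinates, $\sqrt p$ lies within $\sqrt{\log(2/\alpha)/(NR)}$ of $\sqrt{\bar p}$ with probability at least $1-\alpha$. This interval does not use the empirical variance, so it remains valid in the presence of apparent bias. It gives a small relative error only when $NRp$ is large. By Proposition~\ref{pro:sharp}, a better order of magnitude requires information on $\xi$.

\item Independent log-concave branching numbers on $\{1,2,\dots\}$ can be used with any almost surely finite stopping rule of the GAMS framework, and they introduce no bias.

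\item The advice in~\cite{BGGLR} to prefer many runs with fewer replicas supposes that the variance scales like $1/(NR)$. Theorem~\ref{th:clt} proves this scaling for large $N$ and $k=o(N)$. When $k$ is proportional to $N$, Theorem~\ref{th:main} still applies, but we have not proved a central limit theorem.
\end{itemize}

\end{document}
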